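\documentclass[12pt]{article}
\title{The Optimal Rate of Universality for the Distribution of the Conditional Wave Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsthm,amssymb,amsmath,amsfonts,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\tr}{tr}
\newcommand{\ket}[1]{\vert#1\rangle}
\newcommand{\bra}[1]{\langle#1\vert}
\newcommand{\scp}[2]{\langle #1| #2 \rangle}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\EEE}{\mathbb{E}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\Hilbert}{\mathscr{H}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\maketitle

\begin{abstract}
Let a quantum system be entangled with an environment of dimension $d_2$. Goldstein, Lebowitz, Mastrodonato, Tumulka, and Zangh\`\i\ proved that, for most orthonormal bases of the environment, the distribution of the system's conditional wave function is close to a GAP (or Scrooge) measure: on a measurable test function bounded by 1, the two differ by $\varepsilon$ or more with probability at most $4/(\varepsilon^2d_2)$. We show that this probability is exponentially small and determine the exact exponent. Its worst case over all systems, states, and test functions is $\exp(-(1+o(1))\,d_2J(\varepsilon))$ whenever $\varepsilon^2d_2\to\infty$ and $\varepsilon$ stays away from its maximal value 2. The function $J$ is given by a three-parameter variational formula, and $J(\varepsilon)\sim\varepsilon^2/4$ as $\varepsilon\to0$. The main step is an inequality for Haar measure: for any bounded measurable function $\varphi$ on the sphere, the exponential moment of $\sum_j\varphi(b_j)$ for a random orthonormal basis exceeds that for independent uniform points by at most a power of the dimension. We also obtain an explicit exponential bound for typical states in a micro-canonical subspace.
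\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines how rare the exceptions are to the \emph{universality} of GAP measures. Universality was derived in \cite{GLTZ06} and proved in \cite{GLMTZ}. It says that the distribution $\mu_1$ of the conditional wave function of a system with a large environment typically satisfies
\be\label{approx}
\mu_1\approx GAP(\rho_1)\,,
\ee
where $\rho_1$ is the reduced density matrix. This is the basis for regarding GAP measures as the thermal equilibrium distributions of wave functions. The proof in \cite{GLMTZ} is a variance estimate, so \eqref{approx} is obtained as a weak law of large numbers. Here we prove the corresponding large deviation bound, with the best possible exponent and with no regularity assumption on the test function.

\subsection{Conditional Wave Function and GAP Measure}

Let $\Hilbert_1,\Hilbert_2$ be complex Hilbert spaces of finite dimensions $d_1,d_2$. We write $\sphere(\Hilbert)$ for the unit sphere of $\Hilbert$, $u$ for the uniform probability measure on it, and $\mu(f)=\int f\,d\mu$. All functions are Borel measurable.

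Let $\psi\in\sphere(\Hilbert_1\otimes\Hilbert_2)$, and let $b=(b_1,\ldots,b_{d_2})$ be an orthonormal basis of $\Hilbert_2$. The \emph{conditional wave function} is obtained by selecting $j$ with probability $\|\scp{b_j}{\psi}\|^2$ and normalizing the partial inner product $\scp{b_j}{\psi}\in\Hilbert_1$. Its distribution, also known as the projected ensemble, is thus given by
\be\label{mudef}
\mu_1^{\psi,b}(f)=\sum_{j=1}^{d_2}\bigl\|\scp{b_j}{\psi}\bigr\|^2\,
f\biggl(\frac{\scp{b_j}{\psi}}{\|\scp{b_j}{\psi}\|}\biggr)\,,
\ee
where terms of weight zero are omitted.

For a density matrix $\rho$ on $\Hilbert_1$, let $G(\rho)$ be the centered complex Gaussian measure with covariance $\rho$. The measure $GAP(\rho)$ on $\sphere(\Hilbert_1)$ \cite{JRW94,GLTZ06} is defined by
\be\label{GAPdef}
GAP(\rho)(f)=\int G(\rho)(dy)\,\|y\|^2\,f\bigl(y/\|y\|\bigr)\,.
\ee
With $\rho_1^\psi=\tr_2\ket{\psi}\bra{\psi}$, the quantity to be estimated is
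\be\label{Xdef}
X=X(\psi,b,f)=\mu_1^{\psi,b}(f)-GAP(\rho_1^\psi)(f)\,.
\ee
We normalize test functions by $\|f\|_\infty\leq1$, so that $|X|\leq 2$. The uniform (Haar) distribution on orthonormal bases is denoted $u_{ONB}$.

\subsection{Summary of Results}

The basic result of \cite{GLMTZ} (Theorems 1 and 2 there) is that
\be\label{old}
u_{ONB}\bigl\{|X|\geq\varepsilon\bigr\}\leq\frac{4}{\varepsilon^2d_2}
\qquad\text{if }d_2\geq\max\{d_1,4\}\,.
\ee
Theorem~\ref{thm:main} below replaces the right-hand side by $2e^{-d_2J(\varepsilon)/2}$ in all dimensions, and by $2e^{-(1-o(1))d_2J(\varepsilon)}$ as $d_2\to\infty$. The $o(1)$ is uniform in $d_1$, $\psi$, $f$, and in $\varepsilon$ bounded away from 2. Theorem~\ref{thm:opt} shows that the second exponent is exact.

Both rest on a comparison between a random basis and a sample of independent points. A known Brascamp--Lieb inequality provides such a comparison at the price of a factor 2 in the exponent. Theorem~\ref{thm:iid}, which is the core of the paper, removes this factor for bounded functions.

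Theorem~\ref{thm:mc} applies these bounds to a typical wave function from a subspace, such as an energy shell.

\subsection{Relation to Earlier Work}

The estimate \eqref{old} comes from a variance bound for random bases \cite{GLTZ17}. Later work extended universality to other ensembles of $\psi$ \cite{TTV,ITV}, and studied the moments of projected ensembles, including for states or bases drawn from designs \cite{Cotler,Mark,Mok}. We know of no earlier exponential bound on $X$ for general bounded $f$. L\'evy's lemma requires a Lipschitz condition, whose drawbacks in this problem are explained in \cite[Sec.~3.2]{GLMTZ}. Kim and Ramanan \cite{KimR} proved a large deviation principle for the empirical measure of the rows of a real Stiefel matrix with a fixed number of columns. That regime corresponds to fixed $d_1$, whereas here $d_1$ is arbitrary.

Part (a) of Theorem~\ref{thm:main} is a short consequence of the Brascamp--Lieb inequality on compact groups of Barthe, Cordero-Erausquin, Ledoux, and Maurey \cite{BCLM}, which extends work of Carlen, Lieb, and Loss \cite{CLL}. That inequality has been applied to a different concentration problem in \cite{Yang}.

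Theorem~\ref{thm:iid} is a continuous relative of Br\`egman's upper bound for permanents, and our induction is modeled on the proofs of that bound by Schrijver \cite{Sch} and Radhakrishnan \cite{Rad}. The spectrum of the spherical Radon transform was combined with hypercontractivity by Klartag and Regev \cite{KR}. Zakharov \cite{Zak} used this combination in an induction on the dimension to show that sets of large measure contain an orthonormal basis, and his argument also turns on controlling the quadratic harmonics. Lemma~\ref{lem:bus} is a weak complex form of Busemann's intersection inequality \cite{Bus,Gri}, proved by the classical method.

\subsection{Remarks}

\begin{itemize}
\item \textit{Many states at once.} Given any $m$ pairs $(\psi,f)$, Theorem~\ref{thm:main}(a) shows that a fraction at least $1-\delta$ of all bases satisfy $|X|\leq4\sqrt{\log(2m/\delta)/d_2}$ for all of them. For example, one can take all $d_1d_2$ vectors of an eigenbasis of a Hamiltonian. A union bound based on \eqref{old} gives nothing in this case.

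\item \textit{What is not settled.} We do not compute the threshold $d_0(\eta)$ in Theorem~\ref{thm:main}(b). We do not know whether the power of $d$ in Theorem~\ref{thm:iid} can be replaced by a constant. No optimality is claimed for Theorem~\ref{thm:mc}.
\end{itemize}

\section{Results}

\subsection{GAP Measure From a Typical Basis or a Typical Wave Function}

We first define the exponent. Let $\Phi(t)=e^t-1-t$. For $\lambda\geq0$, $\kappa<1-\lambda$, and $c\in\RRR$, set
\be\label{Ldef}
L(\lambda,\kappa,c)=\int_0^\infty\max_{\pm}\Phi\bigl((\kappa\pm\lambda)v+c\bigr)\,e^{-v}\,dv\,,
\ee
and for $0<\varepsilon<2$ set
\be\label{Jdef}
J(\varepsilon)=\sup_{\lambda,\kappa,c}\bigl[\lambda\varepsilon-L(\lambda,\kappa,c)\bigr]\,.
\ee
By Lemma~\ref{lem:J} below, $J$ is finite, continuous, and nondecreasing, and
\be\label{Jbounds}
\frac{\varepsilon^2}{4+2\varepsilon}\leq J(\varepsilon)\quad(0<\varepsilon<2)\,,\qquad
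J(\varepsilon)\leq\log\frac{2}{1+\sqrt{1-\varepsilon^2}}\quad(0<\varepsilon<1)\,.
\ee
In particular, $J(\varepsilon)=\varepsilon^2/4+O(\varepsilon^3)$.

\begin{thm}\label{thm:main}
Let $d_1,d_2\geq1$, $\psi\in\sphere(\Hilbert_1\otimes\Hilbert_2)$, and $0<\varepsilon<2$. Let $f:\sphere(\Hilbert_1)\to[-1,1]$ be measurable, and let $X$ be given by \eqref{Xdef}.
\begin{itemize}
\item[(a)] In all dimensions,
\be\label{maina}
u_{ONB}\bigl\{|X|\geq\varepsilon\bigr\}\leq2e^{-d_2J(\varepsilon)/2}
\leq2\exp\Bigl(-\frac{\varepsilon^2d_2}{8+4\varepsilon}\Bigr)\,.
\ee
\item[(b)] For every $0<\eta<1$ there is a number $d_0(\eta)$, depending on $\eta$ alone, such that if $d_2\geq d_0(\eta)$ and $\varepsilon\leq2-\eta$, then
\be\label{mainb}
u_{ONB}\bigl\{|X|\geq\varepsilon\bigr\}\leq2e^{-(1-\eta)\,d_2J(\varepsilon)}\,.
\ee
\end{itemize}
The same bounds hold if the basis $b$ is fixed and $\psi$ is uniformly distributed among the unit vectors with a given reduced density matrix.
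\end{thm}

The uniform distribution in the last sentence is that of $(I\otimes U)\psi_0$, where $\psi_0$ is any vector with the given reduced density matrix and $U$ is a Haar distributed unitary. Applying $U$ to $\psi_0$ has the same effect on \eqref{mudef} as applying $U^{-1}$ to $b$. The two versions are therefore equivalent, as observed in \cite{GLMTZ}, and we only discuss random bases.

\subsection{Optimality of the Exponent}

Define the worst-case probability of a deviation by
\be
\Pi(d,\varepsilon)=\sup u_{ONB}\bigl\{X\geq\varepsilon\bigr\}\,,
\ee
where $d_2=d$ and the supremum is over all $d_1$, all $\psi$, and all $f$ with $\|f\|_\infty\leq1$. Since $f$ can be replaced by $-f$, using $|X|$ here would change $\Pi$ by at most a factor 2.

\begin{thm}\label{thm:opt}
Let $0<\varepsilon_d<2$ satisfy $d\,\varepsilon_d^2\to\infty$ and $\limsup\varepsilon_d<2$. Then
\be
\lim_{d\to\infty}\frac{-\log\Pi(d,\varepsilon_d)}{d\,J(\varepsilon_d)}=1\,.
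\ee
The same is true if the supremum is restricted to $d_1\leq d_2$.
\end{thm}

\subsection{A Random Basis Compared With Independent Points}

\begin{thm}\label{thm:iid}
For every $t_0>0$ there is $C(t_0)<\infty$ with the following property. Let $d\geq1$, let $b\sim u_{ONB}$ be a random orthonormal basis of $\CCC^d$, and let $\varphi:\sphere(\CCC^d)\to\RRR$ be measurable with $\sup\varphi-\inf\varphi\leq t\leq t_0$. Then
\be\label{iid}
\EEE\exp\Bigl(\sum_{j=1}^d\varphi(b_j)\Bigr)\leq d^{\,C(t_0)\,t^2}\;u(e^\varphi)^d\,.
\ee
\end{thm}

For independent uniform points the left-hand side would equal $u(e^\varphi)^d$. So a random basis obeys the Chernoff bounds of an independent sample, up to a polynomial factor. For example, if $u(A)=p$ and $0<p<q<1$, then
\be
\PPP\bigl(\#\{j:b_j\in A\}\geq qd\bigr)\leq d^{\,C}
\exp\Bigl(-d\Bigl[q\log\frac qp+(1-q)\log\frac{1-q}{1-p}\Bigr]\Bigr)\,,
\ee
with $C$ depending only on $p$ and $q$. The bound of \cite{GLTZ17} for this probability is of order $1/d$.

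\subsection{GAP Measure From a Typical Wave Function in a Subspace}

Let $\Hilbert_R\subseteq\Hilbert_1\otimes\Hilbert_2$ be a subspace of dimension $d_R$, with projection $P_R$ and with uniform measure $u_R$ on its unit sphere.

\begin{thm}\label{thm:mc}
Let $\Omega=\tr_2P_R/d_R$, let $\gamma$ be the smallest nonzero eigenvalue of $\Omega$, and let $N=\gamma d_R$. For every measurable $f:\sphere(\Hilbert_1)\to[-1,1]$ and every $0<\varepsilon<2$,
\be
u_R\times u_{ONB}\Bigl\{\bigl|\mu_1^{\psi,b}(f)-GAP(\Omega)(f)\bigr|\geq\varepsilon+\frac{9d_1}{\sqrt N}\Bigr\}
\leq3e^{-\varepsilon^2N/288}\,.
\ee
\end{thm}

Thus accuracy $\varepsilon$ with confidence $1-\delta$ is reached once $d_R$ exceeds a universal multiple of $(d_1^2+\log(1/\delta))/(\gamma\varepsilon^2)$. The threshold in the proof of \cite[Theorem~4]{GLMTZ} grows like $1/\delta$ and involves an unspecified modulus of continuity. One may also replace $\Omega$ by a nearby density matrix $\Omega'\geq\gamma'I$, such as the canonical one. By \eqref{GAPlip} below, the additional error is at most $9\|\Omega-\Omega'\|_{\tr}/\gamma'$.

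\section{Proofs}

We prove Theorem~\ref{thm:iid} first. Throughout, $\|\cdot\|_q$ is the norm of $L^q(u)$, and $W,W_1,W_2,\ldots$ are independent exponential random variables of mean 1.

\subsection{The Radon Transform}

For $n\geq2$ and a bounded function $g$ on $\sphere(\CCC^n)$, let $Tg(x)$ be the average of $g$ over $\sphere(x^\perp)$. Then $T$ is a contraction on $L^2(u)$ that commutes with the unitary group.

The space $L^2(u)$ is the orthogonal sum of the spaces $\mathcal H_{k,l}$ of harmonic polynomials of bidegree $(k,l)$, and these are irreducible and pairwise inequivalent \cite[Ch.~12]{Rudin}. So $T$ is a scalar on each of them. To find it, take $Y(x)=(x_1+x_2)^k(\bar x_1-\bar x_2)^l\in\mathcal H_{k,l}$ and compare $Y(e_1)=1$ with the average of $Y$ over $\sphere(e_1^\perp)$. The scalar is 0 for $k\neq l$, and for $k=l$ it is
\be
\theta_k=(-1)^k\binom{n+k-2}{k}^{-1}\,,
\ee
as in \cite[Theorem~3]{GLTZ17}. Note that $|\theta_k|$ is nonincreasing in $k$ and at most $k!\,(2/n)^k$.

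We write $g_k$ for the component of $g$ in $\mathcal H_{k,k}$. The space $\mathcal H_{1,1}$ consists of the functions $\scp{x}{A|x}$ with $\tr A=0$. Such a function sums to zero over every orthonormal basis. The next lemma says that $T$ is of order $n^{-2}$ once this component is removed.

\begin{lemma}\label{lem:radon}
Let $g$ be real and bounded with $u(g)=0$, and let $h=Tg-\theta_1g_1$. Then
\be
u(gh)\leq\frac{2\|g\|_2^2}{n(n-1)}\,,\qquad
\|h\|_q\leq\frac{C_q\|g\|_\infty}{n^2}
\ee
for every integer $q\geq2$, where $C_q$ depends only on $q$.
\end{lemma}

\begin{proof}
The first bound follows from $h=\sum_{k\geq2}\theta_kg_k$.

For the second, recall that a polynomial of degree $2k$ in Gaussian variables has $L^r$ norm at most $(r-1)^k$ times its $L^2$ norm, for $r\geq2$ \cite[Theorem~5.10]{Janson}. For a homogeneous polynomial both norms factor into a radial and a spherical part, and the radial $L^r$ norm is at least the radial $L^2$ norm. Hence $\|g_k\|_r\leq(r-1)^k\|g\|_2$.

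Write $h=h'+h''$ with $h'=\sum_{k=2}^{2q}\theta_kg_k$. With constants $C$ depending only on $q$, we have
\[
\|h'\|_q\leq Cn^{-2}\|g\|_2\,,\qquad\|h''\|_2\leq Cn^{-2q}\|g\|_2\,.
\]
Since $h''=Tg-\sum_{k=1}^{2q}\theta_kg_k$, we also have $\|h''\|_{2q-2}\leq C\|g\|_\infty$. By the Cauchy--Schwarz inequality,
\[
u(|h''|^q)\leq\|h''\|_2\,\|h''\|_{2q-2}^{q-1}\leq Cn^{-2q}\|g\|_\infty^q\,.\qedhere
\]
\end{proof}

We also need to control a very high power of a Radon transform.

\begin{lemma}\label{lem:bus}
If $F$ is a function on $\sphere(\CCC^n)$ with $0<\inf F\leq\sup F<\infty$, then
\be
u\bigl((TF)^{n-1}\bigr)\leq\frac{\sup F}{\inf F}\;u(F)^{n-1}\,.
\ee
\end{lemma}

\begin{proof}
Let $m=n-1$, and let $y_1,\ldots,y_m$ be independent and uniform on $\sphere(\CCC^n)$. Their span $V$ is a uniformly distributed hyperplane. Let $u_V$ be the uniform measure on $\sphere(V)$. Given $V$, the joint density of the $y_i$ relative to $u_V^{\otimes m}$ is
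\be\label{BP}
\frac{m^m}{m!}\,\bigl|\det(y_1,\ldots,y_m)\bigr|^2\,,
\ee
with the determinant taken in $V$.

This is the complex Blaschke--Petkantschin formula, which can be seen as follows. A standard complex Gaussian $n\times m$ matrix is a uniformly distributed isometry times an independent factor $S^{1/2}$, where $S$ has the Wishart density proportional to $(\det S)^{n-m}e^{-\tr S}$ \cite{Goodman}. Compare $n=m+1$ with $n=m$. Given its range, the $(m+1)\times m$ matrix is thus a square Gaussian matrix reweighted by $|\det|^2$. Normalizing the columns gives \eqref{BP} up to the constant. The constant is fixed by the case $F=1$ of the identity
\[
\int|\det(y_1,\ldots,y_m)|^2\prod_iF(y_i)\,u_V(dy_i)=m!\,\det\int F(y)\,\ket{y}\bra{y}\,u_V(dy)\,,
\]
which follows by expanding the determinants.

Let $p=F/u_V(F)$ and $\Sigma_V=m\int p(y)\ket{y}\bra{y}\,u_V(dy)$. By \eqref{BP} and this identity,
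\be\label{BP2}
u(F)^m=\EEE\prod_iF(y_i)=\EEE\bigl[u_V(F)^m\det\Sigma_V\bigr]\,.
\ee
Put $Q(y)=\scp{y}{\Sigma_V^{-1}|y}$. Evaluating $\int_Ve^{-Q}$ in polar coordinates shows that $\det\Sigma_V=u_V(Q^{-m})$. Moreover, $u_V(pQ)=1$ and $p\leq\sup F/\inf F$. By Jensen's inequality,
\[
\det\Sigma_V\geq\frac{\inf F}{\sup F}\;u_V(p\,Q^{-m})\geq\frac{\inf F}{\sup F}\,.
\]
Insert this in \eqref{BP2}, and note that $u_V(F)=TF(x)$ for $V=x^\perp$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:iid}}

\begin{proof}
Let $K=e^{t_0}$. In this proof, $C$ denotes constants depending only on $t_0$. Let $\alpha_n$ be the supremum of
\[
\log\EEE\prod_{j=1}^nF(b_j)-n\log u(F)
\]
over all $F=e^\varphi$ on $\sphere(\CCC^n)$ with $\sup\varphi-\inf\varphi\leq t$. Then $\alpha_1=0$ and $0\leq\alpha_n\leq nt$. Since $\sum_{n=2}^d1/n\leq\log d$, it suffices to prove that
\be\label{step}
\alpha_n\leq\alpha_{n-1}+Ct^2/n\qquad(n\geq2)\,.
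\ee

Take such an $F$, normalized by $u(F)=1$, and put $g=F-1$. Then $1/K\leq F\leq K$ and $\|g\|_\infty\leq e^t-1\leq Kt$. Let $Z=\EEE\prod_jF(b_j)$. We may assume $\log Z\geq\alpha_{n-1}$, as otherwise there is nothing to prove for this $F$.

\medskip\noindent\textit{The tilted basis.}
Consider the probability measure with density $Z^{-1}\prod_jF(b_j)$ relative to $u_{ONB}$. Under it, all $b_j$ have the same density $p$ relative to $u$. Since $\sum_jg_1(b_j)=0$ for every basis,
\be\label{isotropy}
u(p\,g_1)=0\,.
\ee
Under $u_{ONB}$ and given $b_1=x$, the other vectors form a uniformly distributed basis of $x^\perp$. The definition of $\alpha_{n-1}$, applied to the restriction of $F$ to $\sphere(x^\perp)$, gives
\be\label{pbound}
p\leq\frac{e^{\alpha_{n-1}}}{Z}\,F\,(TF)^{n-1}\,.
\ee
Take logarithms and integrate against $p$. Let $D=u(p\log(p/F))$ and let $h$ be as in Lemma~\ref{lem:radon}. Using $\log TF\leq Tg$ and \eqref{isotropy}, we find
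\be\label{key}
\log Z-\alpha_{n-1}\leq-D+(n-1)\,u(ph)\,.
\ee

\medskip\noindent\textit{Integrability of $p$.}
We claim that $\|p\|_{1+\delta}\leq C$ for some $\delta>0$ depending only on $K$. Put $\beta=1/(2K)$ and $\tilde F=(F-\beta)/(1-\beta)$. Then $u(\tilde F)=1$ and $\beta\leq\tilde F\leq2K$. Choose $\delta>0$ with $(1+\delta)K^\delta\leq1/(1-\beta)$. By the mean value theorem,
\[
z^{1+\delta}\leq1+\frac{z-1}{1-\beta}=\frac{z-\beta}{1-\beta}\qquad(1\leq z\leq K)\,.
\]
Hence $(TF)^{1+\delta}\leq\max\{1,T\tilde F\}$. Now $p\leq K(TF)^{n-1}$ by \eqref{pbound} and our assumption on $Z$. Lemma~\ref{lem:bus} therefore yields
\[
u(p^{1+\delta})\leq K^{1+\delta}\Bigl(1+u\bigl((T\tilde F)^{n-1}\bigr)\Bigr)\leq K^{1+\delta}(1+4K^2)\,,
\]
which proves the claim.

\medskip\noindent\textit{Conclusion.}
Fix an integer $q\geq2(1+\delta)/\delta$. By H\"older's inequality and Lemma~\ref{lem:radon},
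\[
E:=u\bigl((p+F)h^2\bigr)\leq\|p+F\|_{1+\delta}\,\|h\|_q^2\leq Ct^2n^{-4}\,.
\]
Since $p$ and $F$ are probability densities, $\|\sqrt p-\sqrt F\|_2^2\leq D$. So the Cauchy--Schwarz inequality gives $|u((p-F)h)|\leq\sqrt{2DE}$. Also $u(Fh)=u(gh)$, because $u(h)=0$. With \eqref{key} and Lemma~\ref{lem:radon} we obtain
\[
\log Z-\alpha_{n-1}\leq\frac{2\|g\|_2^2}{n}+(n-1)\sqrt{2DE}-D
\leq\frac{2K^2t^2}{n}+\frac{(n-1)^2E}{2}\leq\frac{Ct^2}{n}\,.
\]
This proves \eqref{step}.
\end{proof}

\subsection{Extension to Unbounded Weights}

The weights in \eqref{mudef} are not uniformly bounded on the scale $1/d_2$, and a single basis vector can carry a finite fraction of the total. We now extend Theorem~\ref{thm:iid} to cover this.

Call $w$ a \emph{weight} on $\sphere(\CCC^d)$ if $w(x)=d\,\scp{x}{\sigma|x}$ for some density matrix $\sigma$. Then $u(w)=1$, and $\sum_jw(b_j)=d$ for every basis. Moreover,
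\be\label{convex}
u\bigl(\Theta(w)\bigr)\leq\EEE\,\Theta(W)\qquad\text{for every convex }\Theta:[0,\infty)\to[0,\infty)\,.
\ee
Indeed, in an eigenbasis of $\sigma$, $w$ is a convex combination of the functions $d|x_i|^2$. Each of these is the conditional expectation of $|z_i|^2\sim W$ given $x=z/\|z\|$, for a standard complex Gaussian vector $z$. So \eqref{convex} follows from Jensen's inequality.

\begin{lemma}\label{lem:unb}
For $0\leq a<1$ and $\eta>0$ there is $d_*(a,\eta)$ such that, for every $d\geq d_*(a,\eta)$, every weight $w$ on $\sphere(\CCC^d)$, and every real function $\varphi\leq aw$,
\be
\EEE\exp\Bigl(\sum_j\varphi(b_j)\Bigr)\leq\bigl(u(e^\varphi)+\eta\bigr)^d\,.
\ee
\end{lemma}

\begin{proof}
The idea is to spread out the largest weights by choosing a new random basis in the span of the corresponding vectors. Let $0<\tau<1$ and $k=\lceil\tau d\rceil$, and set
\[
F_0=e^\varphi\,1_{\{w\leq1/\tau\}}\,,\qquad F_1=\exp\bigl(a\min\{w,\tau^{-2}\}\bigr)\,.
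\]
For $B\subseteq\{1,\ldots,d\}$ let $m_B=\sum_{j\in B}w(b_j)$. If the $k$ largest of the $w(b_j)$ are removed, the rest are at most $d/k\leq1/\tau$. Therefore
\be\label{heavy}
\exp\Bigl(\sum_j\varphi(b_j)\Bigr)\leq\sum_{|B|=k}e^{am_B}\prod_{j\notin B}F_0(b_j)\,.
\ee

Fix $B$, and let $\EEE'$ denote conditional expectation given $(b_j)_{j\notin B}$. This conditioning determines $m_B\leq d$, and $(b_j)_{j\in B}$ is a uniformly distributed basis of a $k$-dimensional space. On that space, $w$ is $m_B/k$ times a weight. By \eqref{convex}, $\EEE'w(b_j)^2\leq2\tau^{-2}$ for $j\in B$. Since $(v-M)_+\leq v^2/(4M)$, it follows that $\EEE'(w(b_j)-\tau^{-2})_+\leq1/2$. Jensen's inequality then gives
\[
\EEE'\prod_{j\in B}F_1(b_j)\geq e^{am_B-k}\,.
\]
Hence the expectation of \eqref{heavy} is at most
\[
e^k\sum_{|B|=k}\EEE\prod_{j\in B}F_1(b_j)\prod_{j\notin B}F_0(b_j)
\leq(e/\tau)^k\;\EEE\prod_{j=1}^d(F_0+\tau F_1)(b_j)\,.
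\]

The function $F_0+\tau F_1$ takes values in $[\tau,2\exp(\tau^{-2})]$. By \eqref{convex}, both $u(F_1)$ and $u(e^\varphi)$ are at most $1/(1-a)$. Theorem~\ref{thm:iid} thus yields, with $C_\tau$ depending only on $\tau$,
\[
\Bigl(\EEE\,e^{\sum_j\varphi(b_j)}\Bigr)^{1/d}\leq(e/\tau)^{k/d}\,d^{\,C_\tau/d}\Bigl(u(e^\varphi)+\frac{\tau}{1-a}\Bigr)\,.
\]
The prefactor tends to $(e/\tau)^\tau$ as $d\to\infty$, and this tends to 1 as $\tau\to0$. So it suffices to choose first $\tau$ small and then $d$ large.
\end{proof}

\subsection{Properties of the Function $J$}

\begin{lemma}\label{lem:J}
On $(0,2)$, the function $J$ is finite, continuous, and nondecreasing, it satisfies \eqref{Jbounds}, and the supremum in \eqref{Jdef} is attained.

For each $\varepsilon\in(0,2)$ there are functions $r>0$ and $\varsigma\in\{-1,1\}$ on $[0,\infty)$, with $\varsigma$ continuous outside a discrete set and $|\log r|$ of at most linear growth, such that
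\be\label{tilt}
\begin{gathered}
\EEE\,r(W)=\EEE\,Wr(W)=1\,,\qquad
\EEE\,W\varsigma(W)\bigl(r(W)-1\bigr)=\varepsilon\,,\\
\EEE\,r(W)\log r(W)=J(\varepsilon)\,.
\end{gathered}
\ee
\end{lemma}

\begin{proof}
Write $t_\pm(v)=(\kappa\pm\lambda)v+c$.

\medskip\noindent\textit{The bounds \eqref{Jbounds}.}
For $0\leq\lambda<1$ we have $L(\lambda,0,0)=\EEE\,\Phi(\lambda W)=\lambda^2/(1-\lambda)$. Optimizing over $\lambda$ gives $J(\varepsilon)\geq(\sqrt{1+\varepsilon}-1)^2\geq\varepsilon^2/(4+2\varepsilon)$.

For the upper bound, replace the maximum in \eqref{Ldef} by the average of the two terms. With $\zeta=1-\kappa$ and $\tau=\lambda/\zeta\in[0,1)$, this gives
\[
L\geq\frac{e^c}{\zeta(1-\tau^2)}-2+\zeta-c\geq\zeta-1-\log\bigl(\zeta(1-\tau^2)\bigr)\,.
\]
For $\varepsilon<1$, maximizing first over $\zeta$ and then over $\tau$ shows that
\[
\lambda\varepsilon-L\leq\log\frac{1-\tau^2}{1-\tau\varepsilon}\leq\log\frac{2}{1+\sqrt{1-\varepsilon^2}}\,.
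\]

\medskip\noindent\textit{Existence of a maximizer.}
Use the coordinates $\lambda\geq0$, $y=1-\kappa-\lambda>0$, and $z=e^c/y>0$. From $L\geq\EEE\,\Phi(t_+(W))$ and $L\geq\EEE(-1-t_-(W))$ we get
\[
L\geq\max\{z,2\lambda\}+y-\log y-\log z-2\,.
\]
Choose $\vartheta$ with $\varepsilon/2<\vartheta<1$. Then
\[
L-\lambda\varepsilon\geq(2\vartheta-\varepsilon)\lambda+\bigl((1-\vartheta)z-\log z\bigr)+(y-\log y)-2\,.
\]
The right-hand side tends to $\infty$ as $(\lambda,y,z)$ leaves the compact subsets of $[0,\infty)\times(0,\infty)^2$. Since $L$ is continuous, the supremum is finite and attained. As a finite supremum of nondecreasing affine functions, $J$ is nondecreasing and convex, hence continuous.

\medskip\noindent\textit{The relations \eqref{tilt}.}
A maximizer has $\lambda>0$, because $L\geq0$ and $J(\varepsilon)>0$. The function $\Phi(t_+)-\Phi(t_-)=e^{t_+}-e^{t_-}-2\lambda v$ is then analytic in $v$ and not identically zero, so its zeros are discrete. Let $\varsigma(v)$ be the maximizing sign in \eqref{Ldef}, with ties resolved as $+1$, and let
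\[
r(v)=\exp\bigl((\kappa+\lambda\varsigma(v))v+c\bigr)\,.
\]
By dominated convergence, $L$ can be differentiated under the integral at the maximizer. Its derivatives in $c$, $\kappa$, $\lambda$ are $\EEE(r-1)$, $\EEE\,W(r-1)$, and $\EEE\,W\varsigma(r-1)$. They must equal $0$, $0$, and $\varepsilon$. Consequently $\lambda\varepsilon=\EEE(r-1)\log r$ and $L=-\EEE\log r$, so that $J(\varepsilon)=\EEE\,r\log r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We use the following result of \cite[Sec.~3.2]{BCLM}. Let $\mathcal G$ be a compact connected Lie group with a bi-invariant metric, and let $\mathcal G_j$ be connected Lie subgroups. Let $P_j$ be the projection onto the orthogonal complement of the Lie algebra of $\mathcal G_j$. If $c_j>0$ and $\sum_jc_jP_j\leq I$, then
\[
\int\prod_jF_j^{c_j}\leq\prod_j\Bigl(\int F_j\Bigr)^{c_j}
\]
for all nonnegative right-$\mathcal G_j$-invariant functions $F_j$, where the integrals refer to normalized Haar measure.

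Take $\mathcal G=U(d)$, and let $\mathcal G_j$ be the stabilizer of $e_j$. Then $P_j$ retains the $j$th row and column of a skew-Hermitian matrix. Each entry is retained at most twice, so $c_j=1/2$ is admissible. Thus, for every $\varphi$,
\be\label{BL}
\EEE\exp\Bigl(\sum_j\varphi(b_j)\Bigr)\leq u(e^{2\varphi})^{d/2}\,.
\ee

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $d=d_2$. By the symmetry $f\to-f$, it suffices to prove the bounds for $\Pi(d,\varepsilon)$ without the prefactor 2. For $x\in\sphere(\Hilbert_2)$ put
\be\label{ws}
w(x)=d\,\bigl\|\scp{x}{\psi}\bigr\|^2\,,\qquad
s(x)=f\biggl(\frac{\scp{x}{\psi}}{\|\scp{x}{\psi}\|}\biggr)\,,
\ee
with $s(x)=0$ if $w(x)=0$. Then $w$ is a weight and $|s|\leq1$.

If $z$ is a standard complex Gaussian vector in $\Hilbert_2$, then $\scp{z}{\psi}$ has distribution $G(\rho_1^\psi)$. Integrating out $\|z\|$ in \eqref{GAPdef} gives $GAP(\rho_1^\psi)(f)=u(ws)$, which is Lemma~1 of \cite{GLMTZ}. Hence
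\be\label{Xws}
X=\frac1d\sum_j(ws)(b_j)-u(ws)\,.
\ee

Let $(\lambda,\kappa,c)$ be a maximizer in \eqref{Jdef}; it depends only on $\varepsilon$. Set $\varphi=(\kappa+\lambda s)w+c$. Since $\sum_jw(b_j)=d$ and $u(w)=1$,
\be\label{chern1}
\lambda dX=\sum_j\varphi(b_j)-d\,u(\varphi)\,.
\ee
By the convexity of $\Phi$ and by \eqref{convex},
\be\label{chern2}
u(e^\varphi)-1-u(\varphi)=u(\Phi(\varphi))\leq u\Bigl(\max_\pm\Phi\bigl((\kappa\pm\lambda)w+c\bigr)\Bigr)\leq L(\lambda,\kappa,c)\,.
\ee

\medskip\noindent\textit{Part (a).}
Apply \eqref{BL} to $\varphi/2$. By \eqref{chern1}, \eqref{chern2}, and $\log y\leq y-1$, we obtain $\EEE\,e^{\lambda dX/2}\leq e^{dL/2}$. Markov's inequality and \eqref{Jbounds} give \eqref{maina}.

\medskip\noindent\textit{Part (b) for fixed $\varepsilon$.}
Apply Lemma~\ref{lem:unb} to $\varphi-c$, with $a=\max\{\kappa+\lambda,0\}$. For any $\eta'>0$ and $d\geq d_*(a,\eta')$, the same steps yield $\EEE\,e^{\lambda dX}\leq\exp(d(L+\eta'e^c))$. The threshold does not depend on $d_1$, $\psi$, or $f$. Therefore
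\be\label{fixed}
\limsup_{d\to\infty}\frac1d\log\Pi(d,\varepsilon)\leq-J(\varepsilon)\qquad(0<\varepsilon<2)\,.
\ee

\medskip\noindent\textit{Part (b) for small $\varepsilon$.}
Now let $\lambda>0$ be a free parameter. Fix $0<\omega\leq1/2$ and put $M=19/\omega^2$. Split $X=X_1+X_2$ by replacing $ws$ in \eqref{Xws} with $ws\,1_{\{w\leq M\}}$ and $ws\,1_{\{w>M\}}$, respectively. With $\lambda_1=\lambda/(1-\omega)$ and $\lambda_2=\lambda/\omega$, H\"older's inequality gives
\[
\log\EEE\,e^{\lambda dX}\leq(1-\omega)\log\EEE\,e^{\lambda_1dX_1}+\omega\log\EEE\,e^{\lambda_2dX_2}\,.
\]
If $2\lambda_1M\leq1$, then Theorem~\ref{thm:iid} with $t_0=1$, together with $\Phi(t)\leq\Phi(|t|)$ and \eqref{convex}, shows that
\[
\log\EEE\,e^{\lambda_1dX_1}\leq\frac{d\lambda_1^2}{1-\lambda_1}+4C(1)M^2\lambda_1^2\log d\,.
\]
This is at most $(1+\omega)d\lambda_1^2$ when $\lambda$ is small and $d$ is large, in terms of $\omega$ alone. If $\lambda_2\leq1/8$, then \eqref{BL}, the bound $\Phi(t)\leq t^2e^{|t|}/2$, and \eqref{convex} show that
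\[
\log\EEE\,e^{\lambda_2dX_2}\leq d\lambda_2^2\;u\bigl(w^2e^{w/4}1_{\{w>M\}}\bigr)
\leq\frac{d\lambda_2^2}{M}\,\EEE\bigl[W^3e^{W/4}\bigr]\leq\frac{19\,d\lambda_2^2}{M}=d\lambda^2\,.
\]
Together, these give $\log\EEE\,e^{\lambda dX}\leq(1+5\omega)d\lambda^2$. Taking $\lambda=\varepsilon/(2+10\omega)$, we conclude that
\be\label{small}
\Pi(d,\varepsilon)\leq\exp\Bigl(-\frac{\varepsilon^2d}{4(1+5\omega)}\Bigr)
\ee
for all $\varepsilon$ below, and all $d$ above, thresholds that depend only on $\omega$.

\medskip\noindent\textit{Uniformity in $\varepsilon$.}
Let $\eta$ be given. Since $J(\varepsilon)\sim\varepsilon^2/4$, \eqref{small} with a small $\omega$ proves \eqref{mainb} on some interval $(0,\varepsilon_0]$, for all large $d$. On $[\varepsilon_0,2-\eta]$, the function $J$ is continuous and positive. So there is a finite grid $\varepsilon_0<\cdots<\varepsilon_m=2-\eta$ with $J(\varepsilon_i)\geq(1-\eta/2)J(\varepsilon_{i+1})$. By \eqref{fixed}, for all large $d$ and all $\varepsilon\in[\varepsilon_i,\varepsilon_{i+1}]$,
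\[
\Pi(d,\varepsilon)\leq\Pi(d,\varepsilon_i)\leq e^{-(1-\eta/2)dJ(\varepsilon_i)}\leq e^{-(1-\eta)dJ(\varepsilon)}\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:opt}}

\begin{proof}
The upper bound on $\Pi$ was proved in the previous subsection. For the lower bound, we may pass to a subsequence and assume that $\varepsilon_d\to\varepsilon_*\in[0,2)$.

The first coordinates of $b_1,\ldots,b_d$ form a uniformly distributed unit vector. So we can write
\be\label{dirichlet}
v_j:=d\,|\scp{b_j}{e_1}|^2=W_j/\overline W\,,\qquad\overline W=\frac1d\sum_{i=1}^dW_i\,,
\ee
and the phases of the $\scp{b_j}{e_1}$ are independent, uniform, and independent of the $W_i$.

\medskip\noindent\textit{The case $\varepsilon_*>0$.}
Let $\varepsilon_*<\varepsilon'<2$, and take $r$ and $\varsigma$ from Lemma~\ref{lem:J} for $\varepsilon'$. Let $\Hilbert_1=\Hilbert_2=\CCC^d$ and
\[
\psi=\sum_i\sqrt{p_i}\;e_i\otimes e_i\,,\qquad p_i=(1-1/d)\,\delta_{i1}+1/d^2\,.
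\]
All $p_i$ are positive, so $x\mapsto\scp{x}{\psi}/\|\scp{x}{\psi}\|$ is a homeomorphism of the sphere. We can therefore choose $f$ so that $s(x)=\varsigma(d|x_1|^2)$ in \eqref{ws}. The weight is $w(x)=(d-1)|x_1|^2+1/d$. With $h(v)=v\varsigma(v)$, \eqref{Xws} becomes
\[
X=\frac1d\sum_jh(v_j)-\EEE\,h(v_1)+O(1/d)\,,
\]
where the error is at most $4/d$. The function $h$ is continuous almost everywhere, $|h(v)|=v$, and $\EEE\,v_1^2\leq2$. Hence $\EEE\,h(v_1)\to\EEE\,h(W)$.

Let $\mathbb Q$ be the measure under which the $W_j$ are independent with density $r(v)e^{-v}$. By \eqref{tilt}, this is a probability density of mean 1. Thus, $\mathbb Q$-almost surely, $\overline W\to1$, and the empirical distribution of the $v_j$ converges weakly to $r(v)e^{-v}dv$. The first moments converge as well, since they all equal 1. It follows from \eqref{tilt} that, in $\mathbb Q$-probability,
\[
X\to\EEE\,h(W)\bigl(r(W)-1\bigr)=\varepsilon'\,,\qquad
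\frac1d\sum_j\log r(W_j)\to J(\varepsilon')\,.
\]
So, for any $\eta>0$, the event that $X\geq\varepsilon_d$ and $\prod_jr(W_j)\leq e^{d(J(\varepsilon')+\eta)}$ has $\mathbb Q$-probability tending to 1. Changing the measure back gives
\[
\Pi(d,\varepsilon_d)\geq(1-o(1))\,e^{-d(J(\varepsilon')+\eta)}\,.
\]
Now let $\eta\downarrow0$ and $\varepsilon'\downarrow\varepsilon_*$, and use the continuity of $J$.

\medskip\noindent\textit{The case $\varepsilon_*=0$.}
Take any $\Hilbert_1$, a product state $\psi=\chi\otimes e_1$, and $f(\phi)=\operatorname{sign}\operatorname{Re}\scp{\chi}{\phi}$. By \eqref{dirichlet}, $X=\sum_j\xi_jW_j/\sum_jW_j$ with independent fair signs $\xi_j$. For $\eta>0$,
\[
\PPP(X\geq\varepsilon_d)\geq\PPP\Bigl(\sum_j\xi_jW_j\geq(1+\eta)\varepsilon_dd\Bigr)-\PPP\bigl(\overline W>1+\eta\bigr)\,.
\]
The variables $\xi_jW_j$ are i.i.d.\ with mean 0, variance 2, and a finite exponential moment. Since $\varepsilon_d\to0$ and $d\varepsilon_d^2\to\infty$, the moderate deviation theorem \cite[Theorem~3.7.1]{DZ} shows that the first term on the right is
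\[
\exp\bigl(-(1+o(1))(1+\eta)^2\,d\varepsilon_d^2/4\bigr)\,.
\]
The second term is exponentially small in $d$ and hence negligible. Let $\eta\downarrow0$ and recall that $J(\varepsilon)\sim\varepsilon^2/4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mc}}

\begin{proof}
We have $\Hilbert_R\subseteq(\operatorname{ran}\Omega)\otimes\Hilbert_2$, so we may replace $\Hilbert_1$ by the range of $\Omega$ and assume $\Omega\geq\gamma I$. Then $N\leq d_R/d_1\leq d_2$. The case $d_R=1$ is trivial, so let $d_R\geq2$.

\medskip\noindent\textit{Continuity of GAP.}
For a density matrix $\rho$, let $\Delta=\Omega^{-1/2}\rho\,\Omega^{-1/2}-I$ and $\ell=\|(I+\Delta)^{1/2}-I\|_\HS$, where $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm. We claim that
\be\label{GAPlip}
\bigl|GAP(\rho)(f)-GAP(\Omega)(f)\bigr|\leq9\ell\leq9\|\Delta\|_\HS\leq9\|\rho-\Omega\|_{\tr}/\gamma\,.
\ee
Only the first inequality needs proof, and only for $\ell<2/9$. In that case $\|\Delta\|_\HS\leq3\ell<2/3$. A Gaussian integration gives
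\[
\int\Bigl(\frac{dG(\rho)}{dG(\Omega)}-1\Bigr)^2dG(\Omega)=\frac{1}{\det(I-\Delta^2)}-1\leq2\|\Delta\|_\HS^2\,.
\]
Also $\int\|y\|^4\,G(\Omega)(dy)=1+\tr\Omega^2\leq2$. By \eqref{GAPdef} and the Cauchy--Schwarz inequality, the left-hand side of \eqref{GAPlip} is at most $2\|\Delta\|_\HS\leq6\ell$.

\medskip\noindent\textit{Concentration of $\ell$.}
Now take $\rho=\rho_1^\psi$ with $\psi\sim u_R$. We follow the method used for canonical typicality in \cite{PSW}.

Let $A$ be Hermitian with $\|A\|_\HS=1$, and put $B=(\Omega^{-1/2}A\,\Omega^{-1/2})\otimes I$. Then $\tr(A\Delta)=\scp{\psi}{B|\psi}-\tr A$ has mean zero, and its variance is at most
\[
\frac{\tr\bigl[(P_RBP_R)^2\bigr]}{d_R^2}\leq\frac{\tr(B^2P_R)}{d_R^2}=\frac{\tr(A\,\Omega^{-1}A)}{d_R}\leq\frac1N\,.
\]
Summing over an orthonormal basis of the Hermitian matrices gives $\EEE\|\Delta\|_\HS^2\leq d_1^2/N$. Hence $\EEE\,\ell\leq d_1/\sqrt N$.

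If $\psi$ is viewed as a $d_1\times d_2$ matrix, then $\ell$ is the Euclidean distance from $(1,\ldots,1)$ to the vector of singular values of $\Omega^{-1/2}\psi$, padded with zeros to length $d_1$ if necessary. Singular values are 1-Lipschitz in the Hilbert--Schmidt norm, so $\ell$ is $\gamma^{-1/2}$-Lipschitz in $\psi$.

A $\Lambda$-Lipschitz function on the unit sphere of $\RRR^m$ exceeds its mean by $z$ with probability at most $\exp(-(m-2)z^2/(2\Lambda^2))$ \cite{Ledoux}. With $m=2d_R$ and $z=\varepsilon/12$, this gives
\[
u_R\Bigl\{9\ell\geq\frac{9d_1}{\sqrt N}+\frac{3\varepsilon}{4}\Bigr\}\leq e^{-\varepsilon^2N/288}\,.
\]
Finally, for every $\psi$, Theorem~\ref{thm:main}(a) gives $u_{ONB}\{|X|\geq\varepsilon/4\}\leq2e^{-\varepsilon^2d_2/160}$. The theorem follows from these two bounds, \eqref{GAPlip}, and $d_2\geq N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCLM} F.~Barthe, D.~Cordero-Erausquin, M.~Ledoux, B.~Maurey: Correlation and Brascamp--Lieb inequalities for Markov semigroups. \textit{Int. Math. Res. Not.} (2011). arXiv:0907.2858

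\bibitem{Bus} H.~Busemann: Volume in terms of concurrent cross-sections. \textit{Pacific J. Math.} \textbf{3}, 1--12 (1953).

\bibitem{CLL} E.~A.~Carlen, E.~H.~Lieb, M.~Loss: A sharp analog of Young's inequality on $S^N$ and related entropy inequalities. \textit{J. Geom. Anal.} \textbf{14}, 487--520 (2004).

\bibitem{Cotler} J.~Cotler et al.: Emergent quantum state designs from individual many-body wave functions. \textit{PRX Quantum} \textbf{4}, 010311 (2023).

\bibitem{DZ} A.~Dembo, O.~Zeitouni: \textit{Large Deviations Techniques and Applications}, 2nd ed. Springer (1998).

\bibitem{GLMTZ} S.~Goldstein, J.~L.~Lebowitz, C.~Mastrodonato, R.~Tumulka, N.~Zangh\`\i: Universal probability distribution for the wave function of a quantum system entangled with its environment. \textit{Commun. Math. Phys.} \textbf{342}, 965--988 (2016). arXiv:1104.5482

\bibitem{GLTZ06} S.~Goldstein, J.~L.~Lebowitz, R.~Tumulka, N.~Zangh\`\i: On the distribution of the wave function for systems in thermal equilibrium. \textit{J. Stat. Phys.} \textbf{125}, 1193--1221 (2006).

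\bibitem{GLTZ17} S.~Goldstein, J.~L.~Lebowitz, R.~Tumulka, N.~Zangh\`\i: Any orthonormal basis in high dimension is uniformly distributed over the sphere. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{53} (2017). arXiv:1406.2576

\bibitem{Goodman} N.~R.~Goodman: Statistical analysis based on a certain multivariate complex Gaussian distribution (an introduction). \textit{Ann. Math. Statist.} \textbf{34}, 152--177 (1963).

\bibitem{Gri} E.~L.~Grinberg: Isoperimetric inequalities and identities for $k$-dimensional cross-sections of convex bodies. \textit{Math. Ann.} \textbf{291}, 75--86 (1991).

\bibitem{ITV} C.~Igelspacher, R.~Tumulka, C.~Vogel: Grand-canonical typicality. arXiv:2601.03253

\bibitem{Janson} S.~Janson: \textit{Gaussian Hilbert Spaces}. Cambridge University Press (1997).

\bibitem{JRW94} R.~Jozsa, D.~Robb, W.~K.~Wootters: Lower bound for accessible information in quantum mechanics. \textit{Phys. Rev. A} \textbf{49}, 668--677 (1994).

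\bibitem{KimR} S.~S.~Kim, K.~Ramanan: Large deviation principles induced by the Stiefel manifold, and random multi-dimensional projections. arXiv:2105.04685

\bibitem{KR} B.~Klartag, O.~Regev: Quantum one-way communication can be exponentially stronger than classical communication. \textit{Proc. 43rd ACM STOC}, 31--40 (2011).

\bibitem{Ledoux} M.~Ledoux: \textit{The Concentration of Measure Phenomenon}. American Mathematical Society (2001).

\bibitem{Mark} D.~K.~Mark et al.: A maximum entropy principle in deep thermalization and in Hilbert-space ergodicity. arXiv:2403.11970

\bibitem{Mok} W.-K.~Mok, T.~Haug, W.~W.~Ho, J.~Preskill: Nature is stingy: Universality of Scrooge ensembles in quantum many-body systems. arXiv:2601.00266

\bibitem{PSW} S.~Popescu, A.~J.~Short, A.~Winter: Entanglement and the foundations of statistical mechanics. \textit{Nature Physics} \textbf{2}, 754--758 (2006).

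\bibitem{Rad} J.~Radhakrishnan: An entropy proof of Bregman's theorem. \textit{J. Combin. Theory Ser. A} \textbf{77}, 161--164 (1997).

\bibitem{Rudin} W.~Rudin: \textit{Function Theory in the Unit Ball of $\CCC^n$}. Springer (1980).

\bibitem{Sch} A.~Schrijver: A short proof of Minc's conjecture. \textit{J. Combin. Theory Ser. A} \textbf{25}, 80--83 (1978).

\bibitem{TTV} S.~Teufel, R.~Tumulka, C.~Vogel: Canonical typicality for other ensembles than micro-canonical. arXiv:2307.15624

\bibitem{Yang} Y.~Yang: When do sketches achieve Gaussian accuracy in randomized SVD? A geometric perspective. arXiv:2611.40805

\bibitem{Zak} D.~Zakharov: Spherical sets avoiding orthonormal bases. arXiv:2310.06821

\end{thebibliography}

\end{document}
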